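\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\hh}{\hat h}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Optimal and uniform height bounds]{Optimal and uniform height bounds for points of small rank on curves in powers of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ci$ be an irreducible curve of genus at least $2$ in a power $E^N$ of an elliptic curve. We prove that its points of rank one have N\'eron--Tate height at most $c\,h(\Ci)\deg\Ci$, where $h(\Ci)$ is the canonical height of $\Ci$ and $c$ is an absolute constant. There is no additive term, no dependence on $E$ or $N$, and no restriction on complex multiplication. If an explicit additive term is allowed, one can take $c=1$, and this is best possible; without such a term $c=1$ is false. For transverse curves we also treat every rank below $N$, with the optimal exponent of the degree. These results improve theorems of Checcoli, Veneziano and Viada.
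\end{abstract}

\maketitle

\section{Introduction}

By Faltings' theorem, a curve of genus at least $2$ has finitely many points over each number field, but the known proofs do not bound their height. One of the few effective methods is due to Demjanenko and Manin \cite{Dem,Man}. It applies, for instance, when the number of independent maps from the curve to an elliptic curve $E$ exceeds the rank of $E$. Checcoli, Veneziano and Viada \cite{CVV} obtained a closed formula for the height bound in rank one. The purpose of this article is to find the best shape of such a formula.

All varieties are defined over $\overline\Q$, and genus means geometric genus. Let $E$ be an elliptic curve with origin $O$, and let $h_W(j)$ be the Weil height of its $j$-invariant. We polarise $E^N$ by the sum $L$ of the pull-backs of the divisor $(O)$, and we write $\hh$ for the associated N\'eron--Tate height. The degree and the canonical height of a curve $\Ci\subseteq E^N$ are
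\[
\deg\Ci=L\cdot\Ci,\qquad h(\Ci)=\bar L^2\cdot\Ci ,
\]
where $\bar L$ carries the canonical metrics. An irreducible curve is \emph{transverse} if it lies in no translate of a proper algebraic subgroup. The \emph{rank} of a point is the least dimension of an algebraic subgroup containing it. If $E(k)$ has rank $r$ for a number field $k$, then all points of $E^N(k)$ have rank at most $r$. Each bound below therefore applies to rational points.

We recall what is known. The papers cited here work with $3L$, so their degrees and heights of points are $3$ times ours, and their canonical height of a curve is $9$ times ours. They use a projective height $h_2(\Ci)$. Let $E$ be without complex multiplication (CM), and let $P$ be a point of rank one on a curve $\Ci$ of genus at least $2$. For $N=2$, the main theorem of \cite{CVV} states, in that normalisation,
\begin{equation}\label{old}
\hh(P)\le 72.251\,h_2(\Ci)\deg\Ci+C_2(E)(\deg\Ci)^2+C_3(E).
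\end{equation}
For $N\ge3$ the bound is of order $3^NN!\,\bigl(h_2(\Ci)(\deg\Ci)^2+C_2(E)(\deg\Ci)^3\bigr)$ in its main terms. Stoll's appendix to \cite{CVV} suggests that there is room for improvement. For points of rank $r<N$ on transverse curves, with or without CM, Viada \cite{Via} proved an explicit bound of the form
\begin{equation}\label{old2}
C(N,E)\bigl(h_2(\Ci)(\deg\Ci)^{\frac r{N-r}}+(\deg\Ci)^{\frac N{N-r}}\bigr).
\end{equation}
Veneziano and Viada \cite{VV} improved the constants for $r=N-1$.

Our main result is the following.

\begin{thm}\label{main}
There is an effectively computable absolute constant $c$ with the following property. Let $E$ be any elliptic curve and let $\Ci\subseteq E^N$ be an irreducible curve of genus at least $2$. Then every point $P\in\Ci$ of rank at most one satisfies
\[
\hh(P)\le c\,h(\Ci)\deg\Ci .
\]
\end{thm}

One has $h(\Ci)\ll h_2(\Ci)+N\,C(E)\deg\Ci$ by \cite[Section 3]{CVV}, so this recovers a bound of the shape \eqref{old} for every $N$. It says more, because $h(\Ci)$ can be far smaller than $\deg\Ci$. For example, the preimages of a curve in $E^2$ under multiplication by $k$ all have the same height, while their degree grows like $k^2$.

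For computations one should use the next version, which has the sharp leading constant. In the normalisation of \eqref{old} that constant reads $1/9$.

\begin{thm}\label{explicit}
Under the hypotheses of Theorem \ref{main},
\[
\hh(P)\le h(\Ci)\deg\Ci+
\begin{cases}
\bigl(\frac2{15}h_W(j)+3\bigr)\deg\Ci&\text{if $E$ is without CM,}\\[2pt]
\bigl(\frac16h_W(j)+4\bigr)(\deg\Ci)^2&\text{for every $E$.}
\end{cases}
\]
\end{thm}

For the first family of examples in \cite{CVV}, this divides the bound by more than $500$ (Section \ref{numer}). In higher rank we lower the exponent in the second term of \eqref{old2} to $1$, and for $r\ge2$ we remove that term. Let $\Delta$ be the absolute value of the discriminant of $\End(E)$, so that $\Delta=1$ if $E$ is without CM.

\begin{thm}\label{higher}
Let $\Ci\subseteq E^N$ be transverse, let $1\le r<N$, and let $P\in\Ci$ have rank at most $r$. Then
\[
\hh(P)\le\bigl(4N\sqrt\Delta\bigr)^{\frac N{N-r}}h(\Ci)(\deg\Ci)^{\frac r{N-r}}+\frac N{N-r}\Bigl(\frac{h_W(j)}{24}+1.1\Bigr)\deg\Ci .
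\]
If $r\ge2$, then, with an effectively computable constant depending only on $N$,
\[
\hh(P)\le c(N)\,\Delta^{\frac N{2(N-r)}}\,h(\Ci)(\deg\Ci)^{\frac r{N-r}} .
\]
\end{thm}

The exponents in these theorems cannot be lowered, nor can the constant $1$ in Theorem \ref{explicit}. Moreover, the natural common refinement of Theorems \ref{main} and \ref{explicit} is false.

\begin{thm}\label{optimal}
Let $E$ be an elliptic curve.
\begin{enumerate}
\item[(i)] Let $\gamma<1/3$, or let $\gamma<1$ and $\End(E)=\Z[\sqrt{-2}]$. For arbitrarily large $d$ there is a sequence of transverse curves $\Ci\subseteq E^2$ of degree $d$, with points $P\in\Ci$ of rank one, such that $\hh(P)\to\infty$ and $\hh(P)\ge\gamma\,h(\Ci)\,d$.
\item[(ii)] If $\End(E)=\Z[\sqrt{-2}]$, then some transverse curve $\Ci\subseteq E^2$ has a point $P$ of rank one with $\hh(P)>h(\Ci)\deg\Ci$.
\item[(iii)] Let $1\le r<N$. There is $\gamma>0$ with the following property. For arbitrarily large $d$ there is a sequence of transverse curves $\Ci\subseteq E^N$ of degree $d$, with points $P\in\Ci$ of rank at most $r$, such that $\hh(P)\to\infty$ and $\hh(P)\ge\gamma\,h(\Ci)\,d^{\,r/(N-r)}$.
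\end{enumerate}
\end{thm}

Some questions remain. We have not computed $c$. For $E$ without CM we only know that the best leading constant lies in $[1/3,1]$. In Theorem \ref{higher} we do not know whether $\Delta$ is needed, or whether the additive term is needed when $r=1$ and $N\ge3$.

We now sketch the proof of Theorems \ref{main} and \ref{explicit}. As in \cite{CVV}, we project to $E^2$. There we replace diophantine approximation and the Arithmetic B\'ezout Theorem by one application of the arithmetic Hodge index theorem, to a divisor built from $P$ and from the subgroup containing $P$. This is in the spirit of Mumford's gap principle \cite{Mum}; see \cite{GP} for another use of the index theorem in the explicit Mordell problem. We take Green functions supported in small discs, as Bost does in \cite{Bo99}. The result is the main term $h(\Ci)\deg\Ci$ plus local errors.

We then show that the errors are bounded by a multiple of the main term. This needs lower bounds for $h(\Ci)$ with a precise joint dependence on $E$ and on the degree, and we prove those that we use. Lower bounds of other shapes are given in \cite{DP,Gal,GGK,LLY}. The idea of bounding heights from below by energies through the index theorem is explained in \cite{CL}, and the use of the difference map goes back to Ullmo and Zhang \cite{Ull,Zh98}. The first part of Theorem \ref{higher} follows the strategy of \cite{CVV,Via,VV}, carried out with canonical metrics.

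Sections \ref{prelim} and \ref{basic} contain the notation and some basic estimates. In Section \ref{reduction} we reduce Theorems \ref{main} and \ref{explicit} to $N=2$. That case is proved in Sections \ref{proof2}--\ref{conclusion}. Section \ref{sechigher} treats higher rank, and Section \ref{examples} gives the examples.

\section{Notation and preliminaries}\label{prelim}

\subsection{Heights and intersection numbers}
We work over a totally imaginary number field $K$, large enough that all objects are defined over $K$ and all curves have split semistable reduction. \emph{Sums over places $v$ are always weighted by $[K_v:\Q_v]/[K:\Q]$.} We write $Y_v$ for the complex or Berkovich analytic space of $Y$ at $v$. Implied constants are absolute and effective, unless we say otherwise.

We use integrable adelic line bundles \cite{Zh95,CL}, written additively, with intersection numbers divided by $[K:\Q]$. Formulas extend to real coefficients by continuity. If $\bar Z$ is a divisor $Z$ with Green functions $G_v$ on a variety $Y$ of dimension $e+1$, then
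\begin{equation}\label{induction}
\bar Z\cdot\bar A_1\cdots\bar A_e=\bar A_1\cdots\bar A_e\cdot Z+\sum_v\int_{Y_v}G_v\,c_1(\bar A_1)\cdots c_1(\bar A_e).
\end{equation}

A class $A\in\NS(E^N)_\R$ has a symmetric representative with canonical metrics. We denote it by $\bar A$, and its height function by $\hh_A$. This construction is linear and commutes with pull-back by homomorphisms. Translating $\bar A$ does not change its curvature. If $A$ is nef, then so are $\bar A$ and its translates. Nef bundles have non-negative curvature and non-negative intersection numbers.

For $w\in\Hom(E^N,E)=\End(E)^N$ put $L_w=w^*(O)$. The projections give classes $L_1,\dots,L_N$ with sum $L$. The class $|w|^2L-L_w$ is nef by the Cauchy--Schwarz inequality.

For an irreducible curve $\Ci\subseteq E^N$, let $f=(f_1,\dots,f_N):X\to\Ci$ be the normalisation. We usually omit $f^*$. Put
\[
D(w)=L_w\cdot\Ci=\deg(w\circ f),\qquad d_i=\deg f_i .
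\]
Then $D$ is a quadratic form, hermitian in the CM case, with trace $\deg\Ci$. It is positive definite exactly when $\Ci$ is transverse. An irreducible curve in $E^2$ is transverse exactly when its genus is at least $2$. We shall also use Zhang's inequality $h(\Ci)\le2\hat\mu(\Ci)\deg\Ci$, where $\hat\mu$ is the essential minimum of $\hh$ \cite{Zh95}.

\subsection{The index theorem}
The following theorem is due to Faltings, Hriljac and Moriwaki for hermitian line bundles, and to Yuan and Zhang \cite{YZ} in this form.

\begin{thm}\label{hodge}
Let $Y/K$ be smooth, projective and geometrically irreducible of dimension $e+1$. Let $\bar H$ be nef with $H$ big, and let $\bar\Lambda$ be integrable with $\Lambda\cdot H^e=0$. Then $\bar\Lambda^2\cdot\bar H^e\le0$.
\end{thm}

We only need $e=0$ and $e=1$. We put $dd^c=\frac i\pi\partial\bar\partial$, so that $d\psi\wedge d^c\psi=\frac1{2\pi}|\nabla\psi|^2dx\,dy$ on a Riemann surface. At a finite place we only use piecewise smooth functions $\psi$ on a skeleton of a curve, and $d\psi\wedge d^c\psi$ then means $\psi'(s)^2ds$.

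Take test functions $\psi_v$ at finitely many places, and positive numbers $I_v\ge\int d\psi_v\wedge d^c\psi_v\wedge c_1(\bar H)^e$. Multiply the metrics of $\bar\Lambda$ by $\exp(-s_v\psi_v)$, apply Theorem \ref{hodge}, and optimise each $s_v\in\R$. This gives
\begin{equation}\label{energy}
\sum_v\frac1{I_v}\Bigl(\int\psi_v\,c_1(\bar\Lambda)c_1(\bar H)^e\Bigr)^2\le-\bar\Lambda^2\cdot\bar H^e .
\end{equation}

\subsection{Uniformisation}\label{unif}
Let $S$ be the set of places that are archimedean or of multiplicative reduction for $E$. For $v\in S$ write $E_v=\mathbb G_m/q^\Z$. At an archimedean place $q=e^{2\pi i\tau}$, with $\tau$ in the standard fundamental domain. Put $\ell_v=-\log|q|_v$ for $v\in S$, put $\ell_v=0$ otherwise, and let $\ell_E=\sum_v\ell_v$. At finite places $\ell_v=\log^+|j|_v$. At archimedean places $|q|^{-1}\le|j|+2079$ by \cite[Lemma 1]{BMZ}. Hence
\begin{equation}\label{ellE}
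\pi\sqrt3\le\ell_E\le h_W(j)+7.65 .
\end{equation}

For $v\in S$, the function $\log|\cdot|_v/\log|q|_v$ maps $E_v$ to $\R/\Z$. Composing with $f$ gives a harmonic map $t:X_v\to\R^N/\Z^N$, and
\begin{equation}\label{curvature}
c_1(\bar L_w)=\ell_v\,d(w\cdot t)\wedge d^c(w\cdot t)\qquad(w\in\Z^N).
\end{equation}
At a finite place, harmonic has the following meaning \cite{BPR}. The map $t$ factors through a skeleton, which is a finite connected metric graph. On each edge it has constant velocity in $\ell_v^{-1}\Z^N$, and at each vertex the outgoing velocities add up to zero. In particular:
\begin{itemize}
\item[($*$)] from every point of an edge on which $t_i$ is not constant, there starts an infinite path along which $t_i$ increases with velocity at least $1/\ell_v$.
\end{itemize}

\section{Basic estimates for heights}\label{basic}

Let $\lambda_v$ be the N\'eron function on $E_v$, normalised as in \cite[Chapter VI]{Sil}. These are Green functions for the canonical metric on $(O)$. They have mean zero for its curvature $\omega_v$, which is a translation-invariant probability measure.

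We need truncated versions $g_v\ge0$. At a finite place, let $g_v$ be the Green function given by the zero section of the minimal regular model. At an archimedean place write $E_v=\C/(\Z+\tau\Z)$ and put
\[
g_v(z)=\log^+\frac{\rho}{2\pi|z|}.
\]
Here $|z|$ is the distance to the lattice and $0<\rho\le1$ is a parameter. Each $g_v$ is a Green function for $(O)$ with non-negative curvature, and $\theta_v=\lambda_v-g_v$ is continuous.

\begin{lem}\label{neron}
Put $\alpha=\ell_E/24+0.77$ and $\beta=\ell_E/12+0.01-\log\rho$. Then
\[
\sum_v\inf\theta_v\ge-\alpha,\qquad\sum_v\theta_v(O)\le\beta .
\]
The integral $\int g_v\,\omega_v$ is zero if $v$ is finite, and at most $0.046\rho^2$ otherwise.
\end{lem}

\begin{proof}
At a finite place $\theta_v=\frac12\ell_vB_2(t)$, where $B_2(t)=t^2-t+\frac16\in[-\frac1{12},\frac16]$ for $0\le t\le1$. Also $g_v$ vanishes on the support of $\omega_v$.

Let $v$ be archimedean. By symmetry we may assume $0\le t=\Im z/\Im\tau\le\frac12$. With $\zeta=e^{2\pi iz}$ we have
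\[
\lambda_v(z)=\tfrac12\ell_vB_2(t)-\log|1-\zeta|-\sum_{k\ge1}\log|(1-q^k\zeta)(1-q^k/\zeta)| .
\]
As $|q|\le e^{-\pi\sqrt3}$, the last sum is at most $(|q|+|q|^{1/2})/(1-|q|)<0.071$. Moreover $|1-\zeta|\le\min(2,2\pi|z|)$, so $-\log|1-\zeta|\ge g_v-\log2$. Therefore $\theta_v\ge-\ell_v/24-0.77$. Letting $z\to0$ gives
\[
\theta_v(O)=\ell_v/12-\log\rho-2\sum_{k\ge1}\log|1-q^k|\le\ell_v/12-\log\rho+0.01 .
\]
Finally $\int g_v\,\omega_v=\rho^2/(8\pi\Im\tau)\le0.046\rho^2$.
\end{proof}

Now let $\Ci$ be transverse in $E^2$ and let $M\in\NS(E^2)$ be its class. Our two basic invariants are
\[
n=\det D,\qquad m=m(\Ci)=\bar L_1\cdot\bar L_2\cdot\Ci\ge0 .
\]
The classes $L_w$ span $\NS(E^2)_\R$, which is the space of binary quadratic (or hermitian) forms. The intersection product is given by $L_u\cdot L_w=|\det(u,w)|^2$. If $u,w\ne0$ are orthogonal for $D$, then $D(u)D(w)=n|\det(u,w)|^2$. Intersecting with each $L_\xi$ then shows that
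\begin{equation}\label{UW}
M=U+W,\quad\text{where}\quad U=\frac n{D(u)}L_u,\quad W=\frac n{D(w)}L_w,\quad U\cdot W=n .
\end{equation}
Thus $M^2=2n$, and $n$ is a positive integer. The form $M$ has diagonal entries $d_2,d_1$ and determinant $n$. In particular $2(d_2L_1+d_1L_2)-M$ is nef.

Let $\bar N_\Ci$ be $\mathcal O(\Ci)$ with canonical metrics, scaled so that at every place $\log\|1\|_v$ has mean zero for $c_1(\bar L_1)c_1(\bar L_2)$.

\begin{lem}\label{invariants}
\begin{enumerate}
\item[(a)] For $A,B\in\NS(E^2)_\R$ we have $\bar A\cdot\bar B\cdot\Ci=(A\cdot B)\,m$. In particular $h(\Ci)=2m$, and $m$ and $n$ are invariant under $\mathrm{GL}_2(\Z)$.
\item[(b)] The height of a point $Q\in E^2$ for $\bar N_\Ci$ is $m(\Ci-Q)$. In particular, if $\mathcal O(\Ci)$ is symmetric, then $m(\Ci+Q)=m(\Ci)+\hh_M(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The canonical height of $E$ is zero, so $\bar L_w^2\cdot\Ci=0$ by the projection formula. The multiples of the $L_w$ are Zariski dense in the irreducible cone $A^2=0$. Hence the quadratic form $\bar A^2\cdot\Ci$ is a multiple of $A^2$. The factor is $m$ because $L_1\cdot L_2=1$.

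(b) If $\bar N$ is a rigidified line bundle with canonical metrics, then $\bar L_1\cdot\bar L_2\cdot\bar N=0$. This follows by pulling back its even and odd parts by $[2]$. So $\bar L_1\cdot\bar L_2\cdot\bar N_\Ci$ is the height of the origin for $\bar N_\Ci$. By \eqref{induction} it also equals $m(\Ci)$. For general $Q$, note that translation by $Q$ pulls $\bar N_\Ci$ back to $\bar N_{\Ci-Q}$.
\end{proof}

\section{Main results and the reduction to $N=2$}\label{reduction}

For curves in $E^2$ we prove a statement that treats all coordinates alike.

\begin{thm}[Base of the reduction]\label{base}
Let $\Ci\subseteq E^2$ be transverse and let $P\in\Ci$ have rank at most one. Then $\hh(\xi(P))\le B\,D(\xi)$ for all $\xi\in\Hom(E^2,E)$, where $B$ is any of the following:
\begin{enumerate}
\item[(a)] $B=h(\Ci)+\frac2{15}h_W(j)+3$, if $E$ is without CM;
\item[(b)] $B=h(\Ci)+(\frac16h_W(j)+4)\deg\Ci$;
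\item[(c)] $B=c\,h(\Ci)$, with an effective absolute constant $c\ge1$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{proof2}--\ref{conclusion}. We first deduce the main theorems from it.

\begin{proof}[Proof of Theorems \ref{main} and \ref{explicit}]
Let $J$ be the set of indices $i$ such that $f_i$ is not constant. Put $h'=\sum_{i,k\in J}\bar L_i\cdot\bar L_k\cdot\Ci$, a sum of non-negative terms. Then
\begin{equation}\label{split}
h(\Ci)=h'+2\deg\Ci\sum_{i\notin J}\hh(P_i).
\end{equation}
Let $i\in J$. The curve $\Ci$ is not a translate of an elliptic curve, so there is $k\in J$ such that the image $\Ci'$ of $(f_i,f_k)$ is transverse in $E^2$. By the projection formula, $\Ci'$ has height at most $h'$ and degree at most $\deg\Ci$, and its first projection has degree at most $d_i$. The point $(P_i,P_k)\in\Ci'$ has rank at most one.

Theorem \ref{base} gives $\hh(P_i)\le B'd_i$, where $B'$ is any of the expressions (a), (b), (c) with $h'$ in place of $h(\Ci)$. Summing over $i$ we obtain $\hh(P)\le B'\deg\Ci+\sum_{i\notin J}\hh(P_i)$. By \eqref{split}, the last sum is at most $(h(\Ci)-h')\deg\Ci$.
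\end{proof}

\section{The proof of the explicit bounds for $N=2$}\label{proof2}

Let $\Ci$ and $P$ be as in Theorem \ref{base}. Let $Z$ be the scheme-theoretic preimage of $P$ in $X$. It is the greatest common divisor of $f_1^*(P_1)$ and $f_2^*(P_2)$, and its degree $k\ge1$ is the multiplicity of $\Ci$ at $P$.

\subsection{The key inequality}

\begin{propo}\label{key}
Let $\bar Z$ be $Z$ with integrable Green functions $G_v\ge0$, and put
\[
R=-\frac{\bar Z^2}{k^2}-m(\Ci-P)+2\sum_v\int_{X_v}G_v\,c_1(\bar M).
\]
Then for all $\xi\in\Hom(E^2,E)$ we have
\[
\hh(\xi(P))\le\Bigl(h(\Ci)+\frac R{n-1/2}\Bigr)D(\xi).
\]
\end{propo}

\begin{proof}
Choose $w\ne0$ with $w(P)=O$, and $u\ne0$ orthogonal to $w$ for $D$. Let $U,W$ be as in \eqref{UW}, and put $x=\hh_U(P)=n\,\hh(u(P))/D(u)$. Writing $\xi$ in the basis $u,w$ shows that $\hh(\xi(P))\le D(\xi)\,x/n$. It remains to bound $x$.

Let $\bar U_P$ be the pull-back of $\bar U$ by $Q\mapsto Q-P$. This translation fixes $\bar W$. On $X$, each of $\bar U,\bar U_P,\bar W$ has degree $n$ and self-intersection zero. We also have
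\[
\bar U\cdot\bar W=nm,\qquad\bar U_P\cdot\bar W=n\,m(\Ci-P),\qquad\bar U\cdot\bar U_P=nx .
\]
The first two equalities come from Lemma \ref{invariants}(a). The third follows from the projection formula for $u\circ f$. Indeed, by \eqref{induction}, the canonical bundle $\overline{(O)}$ on $E$ and its translate by a point $Q$ have intersection number $\hh(Q)$.

Put $e_A=\sum_v\int G_v\,c_1(\bar A)$. Then $e_U\ge0$ and $0\le e_W\le e_M$. By \eqref{induction},
\[
\bar Z\cdot\bar U=kx+e_U,\qquad\bar Z\cdot\bar U_P=e_U,\qquad\bar Z\cdot\bar W=e_W .
\]
Let $s=1/(2n)\le1/2$. The class
\[
\bar\Lambda=\tfrac1k\bar Z-\bar W+(1-s)\bar U-s\bar U_P
\]
has degree zero on $X$. Theorem \ref{hodge} and the formulas above give
\[
0\ge\bar\Lambda^2=\frac{\bar Z^2}{k^2}+m(\Ci-P)+(1-s)(x-2nm)+\frac2k\bigl((1-2s)e_U-e_W\bigr).
\]
Hence $(1-s)(x-2nm)\le R$, that is, $x/n\le2m+R/(n-\frac12)$.
\end{proof}

\subsection{The auxiliary divisor}

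\begin{propo}\label{aux}
Put $g_{i,v}=g_v\circ(f_i-P_i)$ and $G_v=\min(g_{1,v},g_{2,v})$. Then $\int G_v\,c_1(\bar M)=0$ at every finite place, and
\[
R\le(d_1+d_2)\alpha+2\beta+0.37\rho^2d_1d_2 .
\]
\end{propo}

\begin{proof}
Let $\bar A_i$ be the divisor $f_i^*(P_i)$ with the Green functions $g_{i,v}$. It is semipositive. So is $\bar A_1+\bar A_2-\bar Z$, whose Green functions are $\max(g_{1,v},g_{2,v})$. Thus $\bar Z$ is integrable.

The divisors $A_1-Z$ and $A_2-Z$ are disjoint, with Green functions $(g_{1,v}-g_{2,v})^+$ and $(g_{2,v}-g_{1,v})^+$. The open set where $g_{1,v}-g_{2,v}>0$ contains the support of $A_1-Z$. On this set the Green function of $\bar A_2-\bar Z$ vanishes, and hence so does its curvature. By \eqref{induction}, $(\bar A_1-\bar Z)\cdot(\bar A_2-\bar Z)=0$, that is,
\[
-\bar Z^2=\bar A_1\cdot\bar A_2-\bar Z\cdot\bar A_1-\bar Z\cdot\bar A_2 .
\]
If we replace $g_v$ by $\lambda_v$, then $\bar A_1\cdot\bar A_2$ becomes $m(\Ci-P)$. Making this change in one factor at a time and using Lemma \ref{neron}, we get
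\[
\bar A_1\cdot\bar A_2\le m(\Ci-P)+(d_1+d_2)\alpha .
\]
Since $G_v\ge0$, formula \eqref{induction} gives $\bar Z\cdot\bar A_i\ge-k\sum_v\theta_v(O)\ge-k\beta$. As $k\ge1$ and $m(\Ci-P),\alpha,\beta\ge0$, it follows that
\[
-\bar Z^2/k^2\le m(\Ci-P)+(d_1+d_2)\alpha+2\beta .
\]
Finally, $c_1(\bar M)\le2d_2c_1(\bar L_1)+2d_1c_1(\bar L_2)$ and $G_v\le g_{i,v}$. Hence $0\le\int G_v\,c_1(\bar M)\le4d_1d_2\int g_v\,\omega_v$, and Lemma \ref{neron} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{base}(a) and (b)}\label{ab}
Since $X$ has genus at least $2$, we have $d_1,d_2\ge2$.

Let $E$ be without CM. Statements (a) and (c) are invariant under $\mathrm{GL}_2(\Z)$, so we may assume that the binary form $D$ is reduced. Then $d_1\le d_2$ and $n\ge\frac34d_1d_2\ge3$. Therefore
\begin{equation}\label{reduced}
n-\tfrac12\ge\tfrac58d_1d_2\ge\tfrac58(d_1+d_2)\ge\tfrac52 .
\end{equation}
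Proposition \ref{aux} with $\rho=1$, together with \eqref{ellE}, gives
\[
\frac R{n-1/2}\le\tfrac85\alpha+\tfrac45\beta+\tfrac85\cdot0.37\le\tfrac2{15}\ell_E+1.84\le\tfrac2{15}h_W(j)+3 .
\]
By Proposition \ref{key}, this proves (a).

For (b), put $d=d_1+d_2\ge4$ and $\rho^2=1/(d_1d_2)$. Then $-2\log\rho\le2\log(d/2)\le0.37d$, so $R\le(\ell_E/12+1.24)\,d$. We conclude by $n\ge1$ and \eqref{ellE}.\qed

\section{Lower bounds for the height of the curve}\label{lower}

To prove Theorem \ref{base}(c) we must show that $R\ll nm$. The idea of this section is that a curve of small height is evenly distributed at each place down to a small scale, while a curve of given degree cannot be.

\subsection{A lemma on flat tori}
We write $\|\cdot\|$ for the supremum norm, $|F|$ for the Haar probability measure of a set $F$, and $F^\rho$ for its $\rho$-neighbourhood.

\begin{lem}\label{heat}
Let $\T$ be a flat torus with orthonormal coordinates $y_1,\dots,y_p$. Let $\mu$ be a probability measure on $\T$, let $(T_{ik})$ be a positive semidefinite matrix of measures, and let $\eta,\rho_1,\dots,\rho_p>0$. Assume that, for all smooth $\psi$,
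\[
\sum_{i,k}\int\partial_i\partial_k\psi\,dT_{ik}=0,\qquad
\Bigl|\int\psi\,d(T_{ik}-\delta_{ik}\mu)\Bigr|^2\le\eta\max(\rho_i,\rho_k)\,\|\psi\|\,\|\nabla\psi\| .
\]
Let $\Omega$ be the ellipsoid with semi-axes $\rho_1,\dots,\rho_p$. Then every Borel set $F$ satisfies
\[
\mu(F)\le|F+\Omega|+O_p(\sqrt\eta).
\]
If all $\rho_i$ are equal, the same bound holds for $T_{11}(F)$.
\end{lem}

\begin{proof}
Let $\chi$ be the convolution of the indicator function of $F+\Omega/2$ with a fixed mollifier rescaled to $\Omega/2$. Then $1_F\le\chi\le1_{F+\Omega}$. Let $\chi_s$ solve the heat equation with initial value $\chi$. A derivative can be put either on the mollifier or on the Gaussian kernel of $\R^p$. Hence
\[
\|\partial_i\partial_k\chi_s\|\ll_p s^{-1/2}(\rho_k+\sqrt s)^{-1},\qquad
\|\nabla\partial_i\partial_k\chi_s\|\ll_p s^{-1}(\rho_k+\sqrt s)^{-1},
\]
where we name the indices so that $\rho_k\ge\rho_i$. By the two hypotheses,
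\[
\Bigl|\frac d{ds}\int\chi_s\,d\mu\Bigr|=\Bigl|\sum_{i,k}\int\partial_i\partial_k\chi_s\,d(T_{ik}-\delta_{ik}\mu)\Bigr|\ll_p\sum_k\frac{\sqrt{\eta\rho_k}}{s^{3/4}(\rho_k+\sqrt s)} .
\]
The integral of the right side over $s>0$ is $O_p(\sqrt\eta)$. As $s\to\infty$, $\chi_s$ tends uniformly to the mean of $\chi$. This proves the first claim. The last claim follows by applying the second hypothesis to $\chi$.
\end{proof}

\subsection{Curves in $E^2$}\label{lower2}
Let $\Ci\subseteq E^2$ be transverse. To each $v\in S$ we attach a flat torus $\T_v$ and a harmonic map $X_v\to\T_v$.
\begin{itemize}
\item If $v$ is archimedean, $\T_v$ is $E_v^2$ with the K\"ahler form $c_1(\bar M)$, and the map is $f$. The volume of $\T_v$ is $n$. Let $a_v$ be the length of a shortest non-zero period.
\item If $v$ is finite, then $E$ is without CM. We take $\T_v=\R^2/\Z^2$ with the quadratic form $\ell_vM$, and the map is $t$. The area of $\T_v$ is $\ell_v\sqrt n$.
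\end{itemize}
On $X_v$, the measure $c_1(\bar M)$ is the induced area in the first case. In the second case its density on the skeleton is the square of the speed, by \eqref{curvature}. Let $\nu$ be its image on $\T_v$, and let $\mu=\nu/(2n)$, a probability measure.

Let $\Pi_x$ be the orthogonal projection onto the complex or real tangent line of the image of $X_v$ at $x$. Let $T$ be the image on $\T_v$ of the matrix measure $\Pi\,c_1(\bar M)/n$, and put $T^0=T-\mu\,\mathrm{Id}$. Then $\int dT^0=0$. Indeed, the class of $\Ci$ is $M$, so every class orthogonal to $M$ has degree zero on $\Ci$. By harmonicity, $T$ satisfies the first hypothesis of Lemma \ref{heat}, which says that the Laplacian of $\psi$ on $X_v$ has integral zero.

Using the Hilbert--Schmidt norm on matrices, let $\delta_v$ and $\epsilon_v$ be the least constants such that
\[
\Bigl|\int\psi\,dT^0\Bigr|\le\delta_v\|\nabla\psi\|,\qquad\Bigl|\int\psi\,dT^0\Bigr|^2\le\epsilon_v\|\psi\|\,\|\nabla\psi\|
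\]
for all smooth $\psi$ on $\T_v$. Clearly $\epsilon_v\le2\delta_v$. In any orthonormal coordinates $T_{11}$ is a probability measure, and Lemma \ref{heat} gives
\begin{equation}\label{spread}
T_{11}(F)\le|F^\rho|+O\bigl(\sqrt{\epsilon_v/\rho}\bigr)\qquad(\rho>0).
\end{equation}

\begin{lem}\label{small}
We have $\sum_{v\in S}\epsilon_v^2\ll m$. If $E$ has CM, then $\sum_{v\in S}\delta_v^2\ll m$.
\end{lem}

\begin{proof}
Take an orthogonal basis $(\Lambda_i)$ of $M^\perp\subseteq\NS(E^2)_\R$ with $\Lambda_i^2=-2n$. On $X$ we have $\deg\Lambda_i=0$ and $-\bar\Lambda_i^2=2nm$. For $\psi$ on $\T_v$, the integral of $d\psi\wedge d^c\psi$ over $X_v$ is at most $2n\|\nabla\psi\|^2$. So \eqref{energy} gives
\[
\sum_{v\in S}\|\nabla\psi_v\|^{-2}\Bigl(\int\psi_v\frac{c_1(\bar\Lambda_i)}{2n}\Bigr)^2\le m .
\]
If $v$ is finite, the $\Lambda_i$ span all trace-free quadratic forms on the tangent space of $\T_v$. If $E$ has CM, they span all trace-free hermitian forms. In both cases the images of the $c_1(\bar\Lambda_i)/2n$ are, up to an absolute factor, the coordinates of $T^0$ in an orthonormal basis. Hence the sum of $\delta_v^2$ over such places is $\ll m$.

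If $E$ is without CM, one hermitian form is missing at each archimedean place. We recover it on $X\times X$. Let $\bar H$ be the pull-back of $\bar M$ by $(x,y)\mapsto f(x)-f(y)$. This map is surjective, so $\bar H$ is nef and $H$ is big. Let $\bar J$ be the sum of the pull-backs of $\bar M$ by the two projections, and let $\bar\Lambda=\bar J-2\bar H$. The bundle $2\bar J-\bar H$ is the pull-back of $\bar M$ by the sum map, so it is nef. Therefore
\[
-\bar\Lambda^2\cdot\bar H\le4\bar J\cdot\bar H^2\le16\bar J^3=16\cdot6\cdot2nm\cdot2n .
\]
Let $v$ be archimedean, let $\omega=c_1(\bar M)$ on $X_v$, and let $\gamma$ be the hermitian product of unit tangent vectors at $x$ and $y$. In these frames $c_1(\bar J)$ is the identity matrix, and $c_1(\bar H)$ has diagonal entries $1$ and off-diagonal entries $-\gamma,-\bar\gamma$. Thus
\[
c_1(\bar\Lambda)c_1(\bar H)=(4|\gamma|^2-2)\,\omega_x\omega_y=\tfrac12\operatorname{tr}_\R\bigl((2\Pi_x-\mathrm{Id})(2\Pi_y-\mathrm{Id})\bigr)\omega_x\omega_y .
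\]
For $\Psi(x,y)=\psi(f(x))\psi(f(y))$ we obtain
\[
\int\Psi\,c_1(\bar\Lambda)c_1(\bar H)=2n^2\Bigl|\int\psi\,dT^0\Bigr|^2 .
\]
Taking $\psi=1$ shows that $\Lambda\cdot H=0$. Since $c_1(\bar H)\le2c_1(\bar J)$, we also have $\int d\Psi\wedge d^c\Psi\wedge c_1(\bar H)\ll n^2\|\psi\|^2\|\nabla\psi\|^2$. Now \eqref{energy} gives $\sum_{v\mid\infty}\epsilon_v^2\ll m$.
\end{proof}

\begin{lem}\label{large}
If $v\in S$ is finite, then $\epsilon_v^2\gg\ell_v/d_1$. If $v$ is archimedean, then $\epsilon_v\gg\max(1,1/a_v)$.
\end{lem}

\begin{proof}
We also write $\nu$ for its periodic lift to a covering space of $\T_v$.

Let $v$ be finite, and take $y_1$ proportional to $t_1$. Then $T_{11}$ is carried by the image $F$ of the edges on which $t_1$ is not constant. By \eqref{UW}, $M-(n/d_1)L_1$ is nef, so the speed on these edges is at least $\sigma=\sqrt{n/(d_1\ell_v)}$. By ($*$), in the universal cover we have $\nu(B(z,\rho))\ge\sigma\rho$ for every $z$ above $F$. Hence $\nu(B(z,2\rho))\ge\sigma\rho$ for $z$ above $F^\rho$. The mean of $\nu(B(z,2\rho))$ over $z\in\T_v$ is $8\pi\rho^2\sqrt n/\ell_v$. It follows that
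\[
|F^\rho|\le8\pi\rho\sqrt{d_1/\ell_v}.
\]
Take $\rho=\sqrt{\ell_v/d_1}/(16\pi)$. Then \eqref{spread} gives $\epsilon_v\gg\rho$.

Let $v$ be archimedean. Let $A$ be the quotient of $\C^2$ by the multiples of a shortest period, and let $\tilde X=X_v\times_{\T_v}A$. Let $u:A\to\C$ be a complex linear form of norm one, and take $y_1=\operatorname{Re}u$. The pull-back $\nu_1$ to $\tilde X$ of the area of $\C$ is the lift of the measure that defines $nT_{11}$.

For a Lipschitz function $\chi$ with compact support on $A$, we claim that
\begin{equation}\label{sobolev}
\int\chi^4\,d\nu_1\le\int|\nabla\chi|^2\,d\nu\cdot\int\chi^2\,d\nu_1 ,
\end{equation}
where the integrals and the gradient are taken on $\tilde X$. As $T_{11}\ne0$, the form $u$ is not constant on any component of $\tilde X$. Let $V$ be the function on $\C$ obtained by summing $\chi^2$ over the fibres of $u:\tilde X\to\C$. It is continuous with compact support, and locally Lipschitz outside a finite set. We have $\int\chi^4d\nu_1\le\int V^2$. Since $u$ is conformal, the Cauchy--Schwarz inequality gives
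\[
\Bigl(\int|\nabla V|\Bigr)^2\le4\int|\nabla\chi|^2d\nu\int\chi^2d\nu_1 .
\]
The Sobolev inequality $4\pi\int V^2\le(\int|\nabla V|)^2$ in the plane now proves \eqref{sobolev}.

Using balls in $A$, let $F$ be the set of $z\in\T_v$ with $\nu(B(z,\rho))\ge2^{-9}\rho^2$. The mean of $\nu(B(z,3\rho))$ is $2\vol B(0,3\rho)\ll\min(\rho^4,a_v\rho^3)$. Therefore
\[
|F^{2\rho}|\ll\min(\rho^2,a_v\rho).
\]
Put $\chi_z=(1-\operatorname{dist}(\cdot,z)/\rho)^+$. For $z\notin F$, \eqref{sobolev} gives $\int\chi_z^4\,d\nu_1\le2^{-9}\int\chi_z^2\,d\nu_1$. Integrating over $z\in\T_v\setminus F$ and exchanging the integrals, we get
\[
T_{11}(\T_v\setminus F^\rho)\int_A\chi_0^4\le2^{-9}\int_A\chi_0^2 .
\]
Also $\int_A\chi_0^4\ge2^{-4}\vol B(0,\rho/2)\ge2^{-8}\vol B(0,\rho)\ge2^{-8}\int_A\chi_0^2$. Hence $T_{11}(F^\rho)\ge\frac12$. Take for $\rho$ a small absolute multiple of $\max(1,1/a_v)$, so that $|F^{2\rho}|\le\frac14$. Then \eqref{spread}, applied to $F^\rho$, gives $\epsilon_v\gg\rho$.
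\end{proof}

At an archimedean place the period $(0,1)$ has squared length $d_1/\Im\tau$, so $a_v^{-2}\ge\ell_v/(2\pi d_1)$. The two lemmas therefore give the following.

\begin{propo}\label{bog2}
Every transverse curve in $E^2$ satisfies $m\gg1+\ell_E/d_1+\sum_{v\mid\infty}a_v^{-2}$.
\end{propo}

\subsection{Curves in $E^N$}
The next bound is used only for Theorem \ref{higher}.

\begin{propo}\label{bogN}
If $N\ge3$ and $\Ci\subseteq E^N$ is transverse of degree $d$, then $h(\Ci)\gg_N\ell_E\,d^{\,1-\frac2{N-2}}$.
\end{propo}

\begin{proof}
Here implied constants depend on $N$. Extend $\bar L_w$ quadratically from $\Z^N$ to $\R^N$. Choose a basis $w_1,\dots,w_N$ of $\R^N$ that is orthonormal for $D$ and orthogonal for the standard norm. On $\T=\R^N/\Z^N$ we take gradients in the coordinates $y_i=w_i\cdot t$, but balls and neighbourhoods in the standard metric. Thus a ball of radius $\rho$ is an ellipsoid with semi-axes $\rho|w_i|$ in the coordinates $y_i$.

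For $v\in S$, let $\mu$ and $T_{ik}$ be the images on $\T$ of $c_1(\bar L)/d$ and $\ell_v\,dy_i\wedge d^cy_k$. Each $T_{ik}$ has total variation at most $1$. The first hypothesis of Lemma \ref{heat} holds by harmonicity.

If $D(w)=1$, then $\bar\Lambda=\bar L_w-\bar L/d$ has degree zero on $X$, and $-\bar\Lambda^2\le2\bar L_w\cdot\bar L/d\le2|w|^2h(\Ci)/d$. For $\psi$ on $\T$, the integral of $d\psi\wedge d^c\psi$ over $X_v$ is at most $N\|\nabla\psi\|^2/\ell_v$. Apply \eqref{energy} and \eqref{curvature} with $w=w_i$ and with $w=(w_i+w_k)/\sqrt2$ for $i\ne k$. We find numbers $\eta_v\ge0$ such that
\[
\Bigl|\int\psi\,d(T_{ik}-\delta_{ik}\mu)\Bigr|\le\eta_v\max(|w_i|,|w_k|)\,\|\nabla\psi\|,\qquad\sum_{v\in S}\ell_v\eta_v^2\ll\frac{h(\Ci)}d .
\]
The integral on the left is also at most $2\|\psi\|$. So Lemma \ref{heat}, applied to $F=t(X_v)$, gives
\begin{equation}\label{spreadN}
1\le|F^\rho|+O\bigl(\sqrt{\eta_v/\rho}\bigr).
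\end{equation}

Let $\nu$ be the lift of $d\cdot\mu$ to $\R^N$. We claim that $\nu(B(z,\rho))\gg\rho^2$ if $z$ lies above $F$ and $\rho\le1$. At a finite place, ($*$) and \eqref{curvature} give the lower bound $\rho$.

At an archimedean place put $Y=\Im\tau$. Then $Y\nu(B(z,\rho))$ is the Euclidean area of the preimage of $\Ci$ in the region $\{\zeta\in(\C/\Z)^N:|\Im\zeta-Yz|<Y\rho\}$. By Lelong's inequality, a ball of radius $s\le\frac14$ centred on this preimage meets it in area at least $\pi s^2$. The preimage has no compact component, so it runs from the centre of the region to its boundary. If $Y\rho\ge1$, the region therefore contains $\gg Y\rho$ disjoint such balls of radius $\frac14$. In all cases the area is $\gg\min(Y^2\rho^2,Y\rho)\gg Y\rho^2$, which proves the claim.

The mean of $\nu(B(z,2\rho))$ over $z\in\T$ is $\ll d\rho^N$, so $|F^\rho|\ll d\rho^{N-2}$. Take for $\rho$ a small multiple of $d^{-1/(N-2)}$. Then \eqref{spreadN} gives $\eta_v\gg d^{-1/(N-2)}$ for every $v\in S$, and the proposition follows.
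\end{proof}

\section{Conclusion of the proof of Theorem \ref{base}}\label{conclusion}

By Proposition \ref{key}, part (c) follows once we find Green functions with $R\le O(nm)$.

\subsection{Curves without CM}
Assume that $D$ is reduced, as in Section \ref{ab}. Proposition \ref{aux} with $\rho=1$, inequality \eqref{reduced} and Proposition \ref{bog2} give
\[
R\ll d_2\ell_E+d_1d_2\ll n(\ell_E/d_1+1)\ll nm .
\]

\subsection{Curves with CM}
Reduction theory would now bring in the discriminant of $\End(E)$, so we choose the Green functions without using coordinates. Here $E^2$ extends to an abelian scheme $\mathcal A$ over the integers of $K$, and $S$ is the set of archimedean places.

For $v\in S$ let $\varphi_v=\log\|1\|_v$ be the function attached to $\bar N_\Ci$. It has mean zero on $\T_v$, and $dd^c\varphi_v=\delta_\Ci-c_1(\bar M)$. Put
\[
\Phi=\sum_{v\mid\infty}\max\varphi_v\ge0 .
\]
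Translating $\Ci$ does not change $\Phi$.

\begin{lem}\label{sup}
We have $\Phi\ll nm$.
\end{lem}

\begin{proof}
Fix $v$, and let $a_v=b_1\le\dots\le b_4$ be the successive minima of the period lattice. Minkowski's theorem gives $b_1b_2b_3b_4\ll n$. The K\"ahler form takes integer values on periods and has no isotropic subspace of dimension $3$, so $b_2b_3\ge1$. By Lemma \ref{large} we have $1/b_1\ll\delta_v$. Hence
\begin{equation}\label{minima}
b_3^2\ll n\delta_v^2,\qquad b_4\ll n\delta_v .
\end{equation}
Let $\T'$ be the subtorus spanned by periods realising $b_1,b_2,b_3$. Each point of $\T'$ lifts to a vector of length at most $\rho=2b_3$. The quotient $\T_v/\T'$ is a circle of length at most $b_4$. We take its coordinate as $y_1$.

Let $\varphi_v$ attain its maximum at $z_0$. On $\C^2$ the function $\varphi_v+\frac\pi2|z|^2$ is plurisubharmonic. So the non-negative function $\varphi_v(z_0)-\varphi_v$ has mean $O(\rho^2)$ on $B(z_0,2\rho)$. It then has mean $O(\rho^2)$ on $B(z_0+z,\rho)$ for every $z\in\T'$. Averaging over $z$, we obtain
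\[
\varphi_v(z_0)\le\int_{\T_v}\varphi_v\,p+O(b_3^2),
\]
where $p$ is a continuous probability density that depends only on $y_1$.

Write $p-1=\psi''(y_1)$ with $\|\psi'\|\le2b_4$. Taking the trace of $dd^c\varphi_v$ shows that the Laplacian of $\varphi_v$ is $4\pi(\mu-\mathrm{Haar})$. The image of $T_{11}$ on the circle annihilates all second derivatives, so it is the Haar measure. Hence
\[
\int\varphi_v\,p=\int\varphi_v\,\psi''=4\pi\int\psi\,d(\mu-T_{11})\ll b_4\delta_v .
\]
By \eqref{minima} we get $\max\varphi_v\ll n\delta_v^2$. Now sum over $v$ and use Lemma \ref{small}.
\end{proof}

We also need to bound the stable Faltings height $h_F$ of $E^2$. The comparison of $h_F$ with the height of a divisor below is of the kind used in \cite{Aut,LLY}.

\begin{lem}\label{faltings}
We have $h_F\le O(nm)$.
\end{lem}

\begin{proof}
Let $\Ci_0$ be a translate of $\Ci$ with $\mathcal O(\Ci_0)$ symmetric. By Lemma \ref{invariants}(b), $m(\Ci_0)\le m$. Extend $\mathcal O(\Ci_0)$ to a rigidified line bundle on $\mathcal A$ with canonical metrics. Bost's theorem \cite[Th\'eor\`eme 4.2]{Bo96} states that its module of sections, with the $L^2$ norms, is semistable of slope $-\frac12h_F+\frac14\log n+O(1)$.

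Let $s$ be a section with divisor $\Ci_0$. By the proof of Lemma \ref{invariants}(b), the means of $\log\|s\|_v$ add up to $m(\Ci_0)$. At a finite place the mean is the maximum, because the reduction is good. So the saturated line through $s$ has degree at least $-m(\Ci_0)-\Phi$. Semistability gives $\frac12h_F\le m+\Phi+\frac14\log n+O(1)$. We conclude by Lemma \ref{sup} and $m\gg1$.
\end{proof}

We now construct $\bar Z$. Let $\mathcal B$ be the blow-up of $\mathcal A$ along the section $P$, with exceptional divisor $\mathcal E$. Fix a smooth convex function $\kappa$ with $\kappa(s)=-s$ for $s\le-1$ and $\kappa(s)=0$ for $s\ge1$. For $v\in S$ put $r_v=\min(1,a_v)/10$, and give $\mathcal E$ the Green function
\[
G_v=\kappa(s),\qquad s=\log(|z|/r_v),
\]
where $|z|$ is the distance to $P$ in $\T_v$. It is supported in the ball of radius $3r_v$, which is embedded. The pull-back $\bar Z$ of $\bar{\mathcal E}$ to $X$ satisfies the hypotheses of Proposition \ref{key}.

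At finite places, the Green functions of $\bar Z$ are those of Proposition \ref{aux}. At archimedean places $G_v\le\log^+(3r_v/|z|)$. By Lelong's theorem $\nu(B(P,\rho))/\rho^2$ is non-decreasing, so
\begin{equation}\label{mass}
\sum_v\int G_v\,c_1(\bar M)\le\sum_{v\mid\infty}\int_0^{3r_v}\nu(B(P,\rho))\frac{d\rho}\rho\le n .
\end{equation}

The form $-c_1(\bar{\mathcal E})^2=-2\kappa'\kappa''\,ds\wedge d^cs\wedge dd^cs$ is a probability measure. The bundle $\bar N_\Ci$ is given on $\mathcal A$ by the closure of $\Ci$. This closure pulls back to $\tilde\Ci+k\mathcal E$ on $\mathcal B$, where $\tilde\Ci$ is the strict transform. We compute $\bar{\mathcal E}^2\cdot\bar N_\Ci$ in two ways by \eqref{induction}. Restricting to $\mathcal E$ and using Lemma \ref{invariants}(b), we get
\[
\bar{\mathcal E}^2\cdot\bar N_\Ci=-m(\Ci-P)+\sum_{v\mid\infty}\int G_v\,c_1(\bar{\mathcal E})c_1(\bar M)=-m(\Ci-P)+O(1),
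\]
since each integral is a fixed multiple of $r_v^2$. Restricting instead to $\tilde\Ci+k\mathcal E$, we get
\[
\bar{\mathcal E}^2\cdot\bar N_\Ci=\bar Z^2+k\,\bar{\mathcal E}^2\cdot\mathcal E-\sum_{v\mid\infty}\int\varphi_v\,c_1(\bar{\mathcal E})^2\le\bar Z^2+k\,\bar{\mathcal E}^2\cdot\mathcal E+\Phi .
\]

The divisor $\mathcal E$ is the space of lines in $\operatorname{Lie}\mathcal A$, and $\bar{\mathcal E}|_{\mathcal E}$ is the tautological bundle for the norms $|z|/r_v$. Its self-intersection is $\frac12-\widehat{\deg}\operatorname{Lie}\mathcal A$, by the formula for the height of a projective bundle \cite{BGS}. The Faltings height is $-\widehat{\deg}\operatorname{Lie}\mathcal A+O(1)$ for norms that give volume $1$, whereas ours give volume $n/r_v^4$. Thus
\[
\bar{\mathcal E}^2\cdot\mathcal E=h_F+\tfrac12\log n-2\sum_{v\mid\infty}\log r_v+O(1)\le O(nm),
\]
by Lemma \ref{faltings} and Proposition \ref{bog2}. With Lemma \ref{sup}, this gives $-\bar Z^2\le m(\Ci-P)+O(knm)$. Together with \eqref{mass} we obtain $R\le O(nm)$. This completes the proof of Theorem \ref{base}.\qed

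\section{Points of higher rank}\label{sechigher}

\begin{proof}[Proof of Theorem \ref{higher}]
Write $d=\deg\Ci$ and $h=h(\Ci)$. We have $h>0$ by Section \ref{lower}, and we may assume $\hh(P)\ge h$.

Let $0\ne w\in\End(E)^N$, and let $\bar A_\pm$ be the pull-backs of $\bar L_w$ by $Q\mapsto Q\pm P$. They are nef. By the theorem of the square, $\bar A_++\bar A_-$ is $2\bar L_w$ plus the constant $2\hh(w(P))$. Hence, on $X$,
\[
\bar A_-\cdot\bar L\le2\bar L_w\cdot\bar L+2d\,\hh(w(P))\le2h|w|^2+2d\,\hh(w(P))=:\mathcal Q(w).
\]
By transversality, $\bar A_-$ is given on $X$ by an effective divisor containing a point above $P$. Its Green functions are pull-backs of $\lambda_v\ge\theta_v$. So \eqref{induction} and Lemma \ref{neron} give
\[
\hh(P)\le\mathcal Q(w)+\alpha d .
\]

The form $w\mapsto\hh(w(P))$ is positive semidefinite, of rank at most $r$ and trace $\hh(P)$. Therefore $\det\mathcal Q\le(2h)^{N-r}(4d\,\hh(P))^r$. By Minkowski's theorem there is $w\ne0$ with $\mathcal Q(w)\le N\sqrt\Delta\,(\det\mathcal Q)^{1/N}$. In the CM case we apply it in dimension $2N$, using that $\End(E)$ has covolume $\sqrt\Delta/2$ in $\C$.

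Put $B=(4N\sqrt\Delta)^{N/(N-r)}h\,d^{\,r/(N-r)}$. Then
\[
\hh(P)\le B^{1-r/N}\hh(P)^{r/N}+\alpha d\le\frac{N-r}NB+\frac rN\hh(P)+\alpha d .
\]
Since $\alpha\le h_W(j)/24+1.1$, this is the first bound. If $r\ge2$, then $\frac r{N-r}\ge\frac2{N-2}$. Proposition \ref{bogN} then gives $\alpha d\ll\ell_Ed\ll_Nh\,d^{\,r/(N-r)}$, and the second bound follows.
\end{proof}

\section{Examples and optimality}\label{examples}

\subsection{A numerical comparison}\label{numer}
Let $E$ be the curve $y^2=x^3+x-1$, for which $h_W(j)=\log6912$. Let $\Ci_k\subseteq E^2$ be the closure of the curve $x_1^k=y_2$. By \cite[Theorem 6.2]{CVV} it is transverse, of degree $2k+3$ in our normalisation. The proof of that theorem and \cite[Proposition 3.2]{CVV} give $3\hat\mu(\Ci_k)\le\log5+2\cdot6.92\le15.45$. By Zhang's inequality and Theorem \ref{explicit}, the points of rank one on $\Ci_k$ satisfy
\[
3\hh(P)\le30.9\,(2k+3)^2+12.6\,(2k+3)\le34\,(2k+3)^2 .
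\]
The bound for the same quantity in \cite[Theorem 9.1]{CVV} exceeds $18256\,(2k+3)^2$.

\subsection{Proof of Theorem \ref{optimal}}
We use the classical quasi-equivalence of heights. On a fixed curve $\Ci_0$ with degree form $D$, and for fixed $w$, the ratio $\hh(w(P_0))/\hh(P_0)$ tends to $D(w)/\deg\Ci_0$ as $\hh(P_0)\to\infty$.

We need two curves. The map $(Q_1,Q_2)\mapsto(Q_1)+(Q_2)+(-Q_1-Q_2)$ from $E^2$ to the linear system $|3(O)|\cong\mathbb P^2$ is finite of degree $6$. By Bertini's theorem, the preimage of a general line is irreducible. It is a transverse curve with $n=3$.

If $\End(E)=\Z[\sqrt{-2}]$, consider the hermitian form with diagonal entries $2,2$ and off-diagonal entries $1\pm\sqrt{-2}$. It has determinant $1$ and takes only even values. So it defines a principal polarisation of $E^2$ that is not a product. By Weil's theorem its theta divisor is a smooth curve of genus $2$, and it has $n=1$.

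Let $\Ci_0$ be one of these two curves, translated so that $\mathcal O(\Ci_0)$ is symmetric. Let $u$ be the first projection, and let $w,U,W$ be as in \eqref{UW}. For $P_0\in\Ci_0$ choose $Q$ with $u(Q)=u(P_0)$ and $w(Q)=-w(P_0)$. Let $\phi_k(Q_1,Q_2)=(Q_1,kQ_1+Q_2)$, and put
\[
\Ci=\phi_k(\Ci_0+Q),\qquad P=\phi_k(P_0+Q).
\]
The point $P$ has rank at most one, because $w(P_0+Q)=O$. The degree of $\Ci$ does not depend on $P_0$, and it grows like $k^2D(u)$. By Lemma \ref{invariants} and a direct expansion,
\begin{equation}\label{family}
h(\Ci)=2\bigl(m(\Ci_0)+\hh_U(P_0)+\hh_W(P_0)\bigr),\qquad
\frac{\hh(P)}{\deg\Ci}=\frac{4\hh_U(P_0)}n+O_{\Ci_0}\Bigl(\frac{\hh(P_0)}k\Bigr).
\end{equation}

\emph{Part (i).} Fix a large $k$ and let $\hh(P_0)\to\infty$. Then $\hh_U(P_0)\sim\hh_W(P_0)\asymp\hh(P_0)$. By \eqref{family}, the ratio $\hh(P)/(h(\Ci)\deg\Ci)$ is eventually $1/n+O_{\Ci_0}(1/k)$.

\emph{Part (ii).} Take $n=1$. By \eqref{family} with $k$ large, it suffices to find $P_0\in\Ci_0$ with $\hh_U(P_0)-\hh_W(P_0)>m(\Ci_0)$.

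The map $[-1]$ induces the hyperelliptic involution of $\Ci_0$, which acts as $-1$ on the Jacobian. The restriction of $U-W$ to $\Ci_0$ has degree zero and is invariant under this involution, so it is torsion. Thus $\bar U-\bar W$ is the zero divisor on $\Ci_0$ with continuous Green functions $F_v$, almost all zero. By \eqref{induction},
\[
m(\Ci_0)=(\bar U-\bar W)\cdot\bar W=\sum_v\int F_v\,c_1(\bar W).
\]
Each $c_1(\bar W)$ is a probability measure. At an archimedean place it has full support, and $F_v$ is not constant because the differentials $du$ and $dw$ are not proportional on $\Ci_0$. Hence $m(\Ci_0)<\sum_v\max F_v$.

We now use a theorem of Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB}. Given non-empty Galois-stable open subsets of $\Ci_0(\overline{K_v})$ at finitely many places, there is an algebraic point all of whose conjugates lie in these sets. Apply it to the sets where $F_v$ is close to its maximum. This yields the required point $P_0$.

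\emph{Part (iii).} Fix a transverse curve $\Ci_0\subseteq E^N$ and a totally real field of degree $N$. Implied constants may depend on both. Let $Y$ be large. By Dirichlet's unit theorem there is a unit with $r$ conjugates of size $\asymp Y$ and $N-r$ conjugates of size $\asymp Y^{-r/(N-r)}$. Multiplication by this unit gives $\phi\in\mathrm{GL}_N(\Z)$ with norm $\asymp Y$.

Approximate the contracted subspace of $\phi$ by a rational subspace. We obtain a rational orthogonal projection $\pi$ of rank $N-r$ such that $\phi\pi$ has norm $\ll Y^{-r/(N-r)}$. For $P_0\in\Ci_0$ let $Q=-\pi(P_0)$, which is defined up to torsion, and put
\[
\Ci=\phi(\Ci_0+Q),\qquad P=\phi(P_0+Q).
\]
Then $P$ has rank at most $r$, and $d=\deg\Ci\asymp Y^2$ does not depend on $P_0$. Moreover $\hh(\phi(Q))\ll d^{-r/(N-r)}\hh(P_0)$.

Fix $Y$ and let $\hh(P_0)\to\infty$. Quasi-equivalence gives $\hh(P)\gg d\,\hh(P_0)$. Zhang's inequality gives
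\[
h(\Ci)\le4d\bigl(\hat\mu(\phi(\Ci_0))+\hh(\phi(Q))\bigr)\ll d^{\,1-\frac r{N-r}}\hh(P_0)
\]
once $\hh(P_0)$ is large. Therefore $\hh(P)\gg h(\Ci)\,d^{\,r/(N-r)}$.\qed

\end{document}
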